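\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{claim}[thm]{Claim}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{examples}[thm]{Examples}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb{T}_d}
\newcommand{\E}{\mathbb{E}}

\title{Polygraphs Expand Locally and Globally -- A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The link of a vertex in a graph is the subgraph induced on its neighbors. A graph is $(a,b)$-regular if it has degree $a$ and all its links have degree $b$. Chapman, Linial and Peled proved that their polygraph construction turns a regular expander of high girth into an $(a,b)$-regular expander whose links are expanders too. We give a short, self-contained proof of this theorem. The links are handled by following a suitable eigenfunction for two steps of the random walk, and the whole graph by one application of Jensen's inequality. The bounds are also stronger: the normalized spectral gap of every link is at least an absolute constant, and that of the polygraph is at least a quarter of the two-sided gap of the base graph.
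\end{abstract}

\maketitle

\section{Introduction}

Large expander graphs of bounded degree are easy to find, since a random regular graph is one. It is harder to make the neighborhood of every vertex expand as well, because a random regular graph has hardly any triangles. Graphs with both properties are the two-dimensional case of the high-dimensional expanders that arise in PCP theory \cite{DK}, and the first examples came from algebra.

Chapman, Linial and Peled \cite{CLP} found a combinatorial source of such graphs, a graph product that they call the \emph{polygraph}. It takes two lines to define, but the proof that it expands is considerably longer. The aim of this note is to bring the proof closer to the simplicity of the definition.

\subsection*{Preliminaries, main result and organization}
The \emph{link} of a vertex is the subgraph induced on its neighbors. A graph is \emph{$(a,b)$-regular} if it is $a$-regular and each of its links is $b$-regular. If a finite $D$-regular graph $H$ has adjacency eigenvalues $D=\lambda_1\ge\dots\ge\lambda_n$, we write
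\[
\gamma(H)=1-\frac{\max(\lambda_2,-\lambda_n)}{D}
\]
for its normalized two-sided spectral gap. This number is positive exactly when $H$ is connected and non-bipartite. We call $H$ an \emph{$\epsilon$-spectral expander} if $1-\lambda_2/D\ge\epsilon$, which is weaker than $\gamma(H)\ge\epsilon$. Graph distance is denoted by $\rho$.

\begin{defin}[\cite{CLP}]
Let $S$ be a multiset of $m$ non-negative integers, and let $\Omega$ be the set of its distinct orderings. The \emph{polygraph} $G_S$ of a graph $G$ is the graph on $V(G)^m$ in which $\bar x$ and $\bar y$ are adjacent when $(\rho(x_1,y_1),\dots,\rho(x_m,y_m))\in\Omega$.
\end{defin}

\begin{examples}
Other graphs that expand both locally and globally include the following.
\begin{enumerate}
\item The $1$-skeleta of Ramanujan complexes \cite{LSV} and of the coset complexes of Kaufman and Oppenheim \cite{KO}.
\item The graphs of Friedgut and Iluz \cite{FI} and of Conder, Lubotzky, Schillewaert and Thilmany \cite{CLST}. These are regular at higher levels too, and they are built from groups.
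\item The elementary products of Liu, Mohanty and Yang \cite{LMY} and of Golowich \cite{Gol}. Their links are weighted graphs.
\end{enumerate}
These works study other constructions, and we know of no proof of the polygraph theorem besides the original one.
\end{examples}

We prove that theorem \cite[Theorem 1.5]{CLP} in the following form.

\begin{thm}\label{main}
Let $q>p\ge0$ be even integers and let $S=[p,q,p+q]$. Let $G$ be a finite $d$-regular graph with $d\ge3$ and girth greater than $3p+3q$. Then $G_S$ is $(a,b)$-regular, where $a>b>0$ depend only on $p,q,d$. Every link $L$ of $G_S$ satisfies
\[
\gamma(L)\ge10^{-6},\qquad\text{and}\qquad \gamma(G_S)\ge\tfrac14\gamma(G).
\]
In particular, if $G$ is connected and non-bipartite, then $G_S$ is a local $\epsilon$-spectral expander and a global $\epsilon'$-spectral expander, with $\epsilon=10^{-6}$ and $\epsilon'=\gamma(G)/4>0$.
\end{thm}

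In \cite{CLP} both $\epsilon$ and $\epsilon'$ are allowed to depend on $p$ and $q$. The dependence of $a$ and $b$ on $d$ is left implicit in the statement there, and appears in the formulas for these degrees. As in the proof in \cite{CLP}, the relevant gap of $G$ is the two-sided one. This is unavoidable: for even $t\le p+q$ the distance-$t$ matrix of $G$ is an even polynomial in its adjacency matrix, so an eigenvalue of $G$ near $-d$ gives an eigenvalue of $G_S$ near $a$.

The original proof joins any two vertices of a link by explicit five-step paths to a common pivot, and then counts walks of length ten. This count is combined with a second estimate, derived from Cheeger's inequality and the expansion of vertex-transitive graphs of small diameter. The global bound uses the roots of the Geronimus polynomials.

We need none of these ingredients, and we never construct a path between two given vertices. A link is a union of products of three spheres in a tree. An eigenfunction that is constant on each product is easy to bound. From any other eigenfunction we subtract its image under a tree automorphism acting on a single coordinate. The result sums to zero along that coordinate, so one step that carries the coordinate through the root of the tree cancels at least half of it, whatever the other coordinates do.

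The passage to the tree, the tensor formula \eqref{tensor} and the count of triangles behind Lemma~\ref{types} come from \cite{CLP}, and the step through the root is the first step of their paths. We reprove all that we use. The calculation in Lemma~\ref{nb} is a standard one for non-backtracking walks; see \cite{ABLS,LP} for much finer information. Case 1 of Proposition~\ref{local} is Doeblin's classical argument. Treating the motion between blocks and within blocks separately is also a familiar idea \cite{JSTV}, applied to high-dimensional expanders in \cite{LMY}.

Theorem~\ref{main} is proved in Section~\ref{sec:poly}. Section~\ref{sec:other} extends the argument to every polygraph with connected links, and we end with two questions. The Alon--Boppana type bounds of \cite{CLP} are independent of the polygraph theorem and are not discussed here.

\section{The Polygraph}\label{sec:poly}

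Throughout this section $G,p,q,S$ are as in Theorem~\ref{main}, and $r=p+q$. Note that $|\Omega|\le6$ and that the entries of every member of $\Omega$ sum to $2r$.

Let $\T$ be the $d$-regular tree with a root $\xi$, and let $\Sigma_j$ be the sphere of radius $j$ around $\xi$. The components of $\T\setminus\{\xi\}$ are called \emph{branches}. For $j\ge1$ they divide $\Sigma_j$ into $d$ equal parts. Let $L$ be the link of $(\xi,\xi,\xi)$ in $(\T)_S$, so that
\[
V(L)=\bigsqcup_{\alpha\in\Omega}\Sigma_{\alpha_1}\times\Sigma_{\alpha_2}\times\Sigma_{\alpha_3}.
\]
The $|\Omega|$ products have equal size, and we call $\alpha$ the \emph{profile} of the vertices in the corresponding product. Permuting the coordinates is an automorphism of $L$. So is applying to one coordinate an automorphism of $\T$ that fixes $\xi$. Together these maps act transitively on $V(L)$, so $L$ is regular.

\begin{claim}\label{link}
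Every link of $G_S$ is isomorphic to $L$.
\end{claim}

\begin{proof}
Given $v\in V(G)$, take a covering map $\pi:\T\to G$ with $\pi(\xi)=v$. Suppose that $x,y$ lie within distance $r$ of $\xi$ and that $\rho(\pi x,\pi y)\le r$. The path from $x$ to $y$ projects to a non-backtracking walk of length at most $2r$. This walk is a shortest path, since otherwise its union with a shortest path would contain a cycle of length at most $3r$. Hence $\rho(x,y)=\rho(\pi x,\pi y)$. As $\pi$ never increases distances, it is a bijection between the balls of radius $r$ around $\xi$ and $v$ that preserves, for each $t\le r$, whether two vertices are at distance $t$. Apply such a map in each coordinate.
\end{proof}

\subsection{Non-backtracking paths and global expansion}
For $0\le t\le r$, let $W_tf(v)$ be the average of $f$ over the vertices of $G$ at distance $t$ from $v$. All these spheres have size $|\Sigma_t|$, so $W_t$ is symmetric and stochastic. We take $\ell^2$ norms with respect to the uniform probability measure, and write $\gamma=\gamma(G)$.

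\begin{lem}\label{nb}
If $1\le t\le r$ and $f$ has mean zero, then $\|W_tf\|\le(1-\frac38\gamma)\|f\|$.
\end{lem}

\begin{proof}
We have $\|W_1f\|\le(1-\gamma)\|f\|$ by definition, so let $t\ge2$. Choose a non-backtracking walk $v_0,\dots,v_t$ in $G$ uniformly at random. By the girth assumption, $W_tf(v_t)=\E[f(v_0)\mid v_t]$. Given $v_1,\dots,v_t$, the vertex $v_0$ is a uniform neighbor of $v_1$ other than $v_2$. Since $(v_1,v_2)$ is a uniform directed edge, Jensen's inequality gives
\[
\|W_tf\|^2\le\E\left[\left(\frac{d\,W_1f(v_1)-f(v_2)}{d-1}\right)^{2}\right]
=\frac{d(d-2)\|W_1f\|^2+\|f\|^2}{(d-1)^2}.
\]
Therefore
\[
\|f\|^2-\|W_tf\|^2\ge\frac{d(d-2)}{(d-1)^2}\left(\|f\|^2-\|W_1f\|^2\right)\ge\frac34\gamma\|f\|^2,
\]
and $\sqrt{1-3\gamma/4}\le1-3\gamma/8$.
\end{proof}

\begin{prop}\label{global}
$\gamma(G_S)\ge\gamma/4$.
\end{prop}

\begin{proof}
The normalized adjacency matrix of $G_S$ is
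\begin{equation}\label{tensor}
\frac1{|\Omega|}\sum_{\alpha\in\Omega}W_{\alpha_1}\otimes W_{\alpha_2}\otimes W_{\alpha_3}.
\end{equation}
Split each tensor factor into the constants and the functions of mean zero. This splits the functions on $V(G)^3$ into eight orthogonal subspaces, invariant under every summand. One of them is the space of constants. In each of the others some factor, say the $i$-th, has mean zero. On that subspace the summands with $\alpha_i>0$ have norm at most $1-\frac38\gamma$ by Lemma~\ref{nb}, and the rest have norm at most $1$. At least two thirds of the summands have $\alpha_i>0$.
\end{proof}

\subsection{The steps of the walk on the link}
Fix a vertex $\bar x$ of $L$ with profile $\alpha$. The \emph{type} of a neighbor $\bar y$ is the pair $(\beta,\eta)\in\Omega^2$, where $\beta$ is the profile of $\bar y$ and $\eta_i=\rho(x_i,y_i)$. The neighbors of a given type form a product
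\[
Y_1\times Y_2\times Y_3,\qquad Y_i=\{y\in\Sigma_{\beta_i}:\rho(x_i,y)=\eta_i\}.
\]
Call a triple of integers \emph{admissible} if it has an even sum and satisfies the triangle inequalities. Put $c=1/288$.

\begin{lem}\label{types}
The type $(\beta,\eta)$ occurs among the neighbors of $\bar x$ if and only if $(\alpha_i,\beta_i,\eta_i)$ is admissible for every $i$. In that case at least a $c$-fraction of the neighbors have this type.
\end{lem}

\begin{proof}
Fix $x\in\Sigma_j$, and let us count the $y\in\Sigma_k$ with $\rho(x,y)=l$. The paths from $\xi$ to $x$ and to $y$ must share exactly $h=(j+k-l)/2$ edges, and $h$ is an integer in $[0,\min(j,k)]$ exactly when $(j,k,l)$ is admissible. In that case we reach $y$ by following the path to $x$ for $h$ steps, and then leaving it for $k-h$ non-backtracking steps. The first of these has $d$ choices if $j=0$, and $d-1$ or $d-2$ choices if $j>0$. Each later one has $d-1$ choices. So the count is
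\[
\theta\,(d-1)^{(k+l-j)/2},\qquad\text{where }\theta\in[1,\tfrac32]\text{ if }j=0,\text{ and }\theta\in[\tfrac12,1]\text{ if }j>0.
\]
Now multiply over the three coordinates. The exponents add up to $\frac12\sum_i(\beta_i+\eta_i-\alpha_i)=r$, \emph{regardless of the type}. Thus the sizes of any two types that occur at $\bar x$ differ by a factor of at most $2^3$. There are at most $36$ types, and $8\cdot36=288$.
\end{proof}

\begin{lem}\label{profiles}
For every $\beta\in\Omega$, a positive fraction of the neighbors of $\bar x$, at least $c$, have profile $\beta$.
\end{lem}

\begin{proof}
A triple with entries in $\{p,q,r\}$ has an even sum. It is admissible if all its entries are $p$. It is also admissible if $p$ appears at most once, since then any two entries sum to at least $p+q=r$. Each member of $\Omega$ has $p$ in exactly one position. If $\alpha$ and $\beta$ have it in the same position, choose $\eta\in\Omega$ with $p$ there as well. Otherwise choose $\eta$ with $p$ in the remaining position. Either way, Lemma~\ref{types} applies to $(\beta,\eta)$.
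\end{proof}

\subsection{Local expansion}
By Lemma~\ref{profiles} the degree of $L$ is positive. Let $Pf(\bar x)$ be the average of $f$ over the neighbors of $\bar x$ in $L$.

\begin{prop}\label{local}
$\gamma(L)\ge c^2/4$.
\end{prop}

\begin{proof}
Let $Pf=\mu f$, where $f$ has mean zero and $\max|f|=1$. We must show that $|\mu|\le1-c^2/4$.

\smallskip
\emph{Case 1: $f$ depends only on the profile.} Write $f_\beta$ for its value on profile $\beta$, so that $\sum_\beta f_\beta=0$. Take $\bar x$ with $|f(\bar x)|=1$, and let $w_\beta$ be the fraction of its neighbors with profile $\beta$. Then $w_\beta\ge c$ by Lemma~\ref{profiles}, and
\[
|\mu|=|Pf(\bar x)|=\Big|\sum_\beta(w_\beta-c)f_\beta\Big|\le1-|\Omega|c\le 1-c.
\]

\emph{Case 2: $f$ takes different values at two vertices with the same profile.} Passing from one to the other a coordinate at a time, we may assume that they differ in a single coordinate, and by symmetry that it is the first. Hence there is an automorphism $\sigma$ of $\T$ fixing $\xi$ for which
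\[
g(x_1,x_2,x_3)=f(x_1,x_2,x_3)-f(\sigma x_1,x_2,x_3)
\]
is not identically zero. Both terms are eigenfunctions with eigenvalue $\mu$, so $Pg=\mu g$. Rescale $g$ so that $\max|g|=1$. Since $\sigma$ permutes $\Sigma_q$,
\begin{equation}\label{zero}
\sum_{y\in\Sigma_q}g(y,y_2,y_3)=0\qquad\text{for all }(y_2,y_3)\in\Sigma_r\times\Sigma_p.
\end{equation}

Let $\bar x$ have profile $(p,q,r)$, and let $Y_1\times Y_2\times Y_3$ be the set of its neighbors of type $\beta=(q,r,p)$, $\eta=(r,p,q)$. Each triple $(\alpha_i,\beta_i,\eta_i)$ is an ordering of $p,q,r$, so by Lemma~\ref{types} this set contains at least a $c$-fraction of the neighbors. As $r=p+q$, the set $Y_1$ consists of those $y\in\Sigma_q$ whose path to $x_1$ contains the root. This is all of $\Sigma_q$ except for the branch of $x_1$, and all of $\Sigma_q$ if $p=0$. By \eqref{zero},
\[
\Big|\sum_{y\in Y_1}g(y,y_2,y_3)\Big|=\Big|\sum_{y\in\Sigma_q\setminus Y_1}g(y,y_2,y_3)\Big|\le\frac{|Y_1|}{d-1}\le\frac{|Y_1|}2 .
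\]
So the average of $g$ over $Y_1\times Y_2\times Y_3$ is at most $\frac12$ in absolute value, and $|Pg(\bar x)|\le1-c/2$.

We have shown that $|Pg|\le1-c/2$ on the profile $(p,q,r)$, while $|Pg|\le1$ everywhere. By Lemma~\ref{profiles}, every vertex has at least a $c$-fraction of its neighbors in that profile. Consequently
\[
\mu^2=\max|P^2g|\le1-c^2/2,
\]
which gives $|\mu|\le1-c^2/4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Claim~\ref{link}, $G_S$ is $(a,b)$-regular, where $a$ is the number of vertices of $L$ and $b>0$ is its degree. The graph $L$ depends only on $p,q,d$. The two spectral bounds are Propositions~\ref{local} and~\ref{global}, since $c^2/4=1/331776>10^{-6}$.
\end{proof}

\section{Other multisets}\label{sec:other}

Now let $S$ be any multiset of $m\ge2$ non-negative integers, not all zero, and let $G$ be $d$-regular with $d\ge3$ and girth greater than $3\max(S)$. Define $L$, profiles and types as before, with $m$ coordinates. The proof of Claim~\ref{link} works with $\max(S)$ in place of $r$, and that of Proposition~\ref{global} gives $\gamma(G_S)\ge\frac3{8m}\gamma(G)$. Lemma~\ref{types} holds with $c=2^{-m}(m!)^{-2}$, because the exponents always add up to half the sum of $S$. The link may now be disconnected, but this is the only obstacle to uniform local expansion.

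\begin{prop}\label{general}
If $L$ is connected, then it is an $\epsilon$-spectral expander for some $\epsilon>0$ that depends only on $m$.
\end{prop}

\begin{proof}
Let $t=m!$ and $Q=(I+P)/2$. Let $\mu$ be the second eigenvalue of $P$, with an eigenfunction $f$ of mean zero, and put $\nu=(1+\mu)/2\in[0,1]$. Which types occur at a vertex depends only on its profile. Since $L$ is connected, every profile can therefore be reached from every vertex within $t-1$ steps. By Lemma~\ref{types}, $t-1$ steps of the lazy walk $Q$ end in any prescribed profile with probability at least $(c/2)^{t-1}$.

If $f$ depends only on the profile, Case 1 applied to $Q^{t-1}$ gives $\nu^{t-1}\le1-(c/2)^{t-1}$. Otherwise form $g$ as in Case 2. It sums to zero whenever its first coordinate runs over a sphere and the others are fixed. Pick a branch $B$. By connectivity there is an edge $\bar x\bar y$ with $x_1\notin B$ and $y_1\in B$, and its type satisfies $\eta_1=\alpha_1+\beta_1$ and $\beta_1>0$. For this type $Y_1$ is again a sphere with at most one branch removed. Thus $|Pg|\le1-c/2$, and hence $|Qg|\le1-c/4$, on the whole profile of $\bar x$.

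In both cases $\nu^t\le1-\frac12(c/2)^t$. As $1-\nu^t\le t(1-\nu)$, we get $1-\mu=2(1-\nu)\ge(c/2)^t/t$.
\end{proof}

\begin{rem}
The multisets of size two and three with connected links are characterized in \cite[Section 3]{CLP}. They include $[1,1,0]$ and $[1,2,3]$, the two examples studied there in detail.
\end{rem}

\section{Open Questions and Remarks}

\begin{enumerate}
\item \textbf{The best constant.} We made no attempt to optimize $10^{-6}$. What is the infimum of $\gamma(L)$ over the $p,q,d$ allowed in Theorem~\ref{main}? As pointed out in \cite{CLP}, the links cannot expand well enough for Garland's method to apply, since they are the same for good and for bad base graphs.
\item \textbf{Many coordinates.} The bound in Proposition~\ref{general} decays very quickly with $m$. How small can the gap of a connected link really be, as a function of $m$?
\end{enumerate}

\end{document}
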